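\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\lb}{lb}
\DeclareMathOperator{\cut}{cut}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Constant Factor Approximation\\
for ATSP with Two Edge Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Svensson, Tarnawski and V\'egh proved that the Asymmetric Traveling Salesman
Problem has a constant factor approximation algorithm on digraphs with two
different edge weights. We give a short proof of their theorem. It is a direct
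reduction to the node-weighted case, settled earlier by Svensson, and it
increases the value of the Held-Karp relaxation by a factor of at most $10$.
The reduction uses only the max-flow min-cut theorem and a counting inequality
for undirected cuts. It also improves their bound on the integrality gap from
$500$ to $150$, and their approximation guarantee from $901$ to $270+\eps$.
\end{abstract}

\section{Introduction}

The asymmetric traveling salesman problem (ATSP) asks for a lightest closed walk
through all vertices of an edge-weighted digraph. For decades the known
approximation guarantees grew with the number $n$ of vertices: $\log_2 n$ by
Frieze, Galbiati and Maffioli~\cite{FGM82}, and eventually
$O(\log n/\log\log n)$ by Asadpour et al.~\cite{AGMOS17}. In 2015,
Svensson~\cite{Sve15} obtained a constant for \emph{node-weighted} digraphs, in
which the weight of an edge depends only on its tail. Svensson, Tarnawski and
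V\'egh~\cite{STV18} then obtained a constant for digraphs with two edge weights.
This case needed substantial new work, because the ratio of the two weights is
unbounded and a single vertex may be unable to pay for one of its own edges.

The general problem has since been solved by the same authors~\cite{STV20}. Their
guarantee of $506$ was improved by Traub and Vygen~\cite{TV22,TV25}, by
Vygen~\cite{Vyg26}, and by Hajiaghayi and Yun~\cite{HY26}, who reach a factor
below $12.3$. These proofs combine an extension of Svensson's algorithm with
laminar dual solutions, a recursion, and the rounding of witness flows. A
different route goes through the recently announced construction of strong thin
trees~\cite{OAI26}. Our aim is not to compete with these guarantees. We show that
the two-weight theorem follows from the node-weighted one by a short and
elementary argument.

\begin{theorem}\label{thm:main}
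On digraphs with two different edge weights, the Held-Karp relaxation of ATSP has
integrality gap at most $150$. For every fixed $\eps>0$, a tour of weight at most
$270+\eps$ times the value of the relaxation can be found in polynomial time.
\end{theorem}

The corresponding constants in~\cite{STV18} are $500$ and $901$. They are derived
there from a $100$-light algorithm for an intermediate problem,
Local-Connectivity ATSP. Our proof does not pass through that problem, but it
yields a $30$-light algorithm as a by-product (Corollary~\ref{cor:light}).

The only result on ATSP that we assume for Theorem~\ref{thm:main} is Svensson's
node-weighted theorem. The two results of~\cite{Sve15} from which it follows are
both assumed in~\cite{STV18} as well. We use no statement of~\cite{STV18} or of
later work. We do borrow ideas from~\cite{STV18}, as explained in
Section~\ref{sec:overview}.

\subsection{Notation and preliminaries}

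Let $G=(V,E,w)$ be a strongly connected digraph with $n\ge2$ vertices, no loops,
and nonnegative edge weights. For $S\subseteq V$, the edges leaving and entering
$S$ form $\delta^+(S)$ and $\delta^-(S)$, and
$\delta(S)=\delta^+(S)\cup\delta^-(S)$. A subscript, as in $\delta_A(S)$,
restricts to the edge set $A$. We write $y(A)=\sum_{e\in A}y_e$, similarly for
functions on vertices, and $w(y)=\sum_e w(e)y_e$. A \emph{circulation} is a vector
$y\in\bR_+^E$ with $y(\delta^+(v))=y(\delta^-(v))$ for all $v$. A \emph{tour} is an
integral circulation whose support connects all vertices. When there are two
weights $0\le w_0<w_1$, the edges of weight $w_0$ are \emph{cheap} and form $E_0$,
and those of weight $w_1$ are \emph{expensive} and form $E_1$.

\paragraph{Held-Karp Relaxation.}
The linear program $\LP(G)$ minimizes $w(x)$ over all circulations $x$ with
\[
 x(\delta(S))\ge2\qquad\text{for all }\emptyset\ne S\subsetneq V .
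\]
For a circulation, this constraint is equivalent to $x(\delta^+(S))\ge1$. The
program can be solved in polynomial time, and we denote its value by $\OPT(G)$.

\paragraph{Node-Weighted ATSP.}
A digraph is \emph{node-weighted} if its vertices have nonnegative weights and
every edge has the weight of its tail.

\begin{theorem}[{\cite[Theorem~1.1]{Sve15}}]\label{thm:sve}
Every strongly connected node-weighted digraph $G'$ has a tour of weight at most
$15\OPT(G')$. For every fixed $\eps>0$, a tour of weight at most
$(27+\eps)\OPT(G')$ can be found in polynomial time.
\end{theorem}

\subsection{Technical overview}\label{sec:overview}

\paragraph{The split graph.}
Our starting point comes from~\cite{STV18}. Make two copies of the graph, called
levels $0$ and $1$. An expensive edge leads from level $0$ to level $1$, and the
only way back is through one of a few \emph{terminals}, which are chosen as a
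minimal set of sinks for a certain flow. A closed walk can then pay for its
expensive edges at the terminals. In~\cite{STV18} the Held-Karp solution $x$ is
divided between the levels, so one copy of a vertex may receive almost no flow.
The result need not be feasible for the relaxation on the split graph. For this
reason that paper solves Local-Connectivity ATSP directly, using auxiliary graphs,
rerouting, patching walks, and an account of unpaid expensive edges.

\paragraph{Using both levels.}
We instead put a full copy of $x$ on the cheap edges of \emph{each} level, and
restore flow conservation by adding a correction $h$ on level $1$ and subtracting
it on level $0$. We arrange that $|h|\le x/2$, so both levels keep half of $x$. A
parity argument then shows that every cut of the split graph carries a constant
amount of flow. Thus Theorem~\ref{thm:sve} applies to the split graph itself, and
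none of the constructions just listed is needed.

Since $h$ may have either sign, it is an \emph{undirected} flow. This also
simplifies the bound on the number of terminals. The directed flow theorem
of~\cite{STV18} is proved by studying the residual graph of a lexicographically
maximal flow. The undirected version that we need follows from one cut inequality.

\section{The Flow Theorem}\label{sec:flow}

Let $(V,A)$ be a digraph with capacities $c:A\to\bR_+$ and supplies
$d:V\to\bR_+$. Directions serve only to fix the sign of a flow. Write
$\cut(S)=c(\delta_A(S))$, and call $S\subseteq V$ \emph{heavy} if $d(S)>\cut(S)$.

\begin{theorem}\label{thm:flow}
Suppose that $\cut(S)+d(S)\ge1$ for all $\emptyset\ne S\subsetneq V$. In polynomial
time we can find a set $T\subseteq V$ that meets every heavy set and satisfies
$|T|\le\max\{1,2d(V)\}$. Moreover, there are $h:A\to\bR$ with $|h|\le c$ and
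$\tau:V\to\bR_+$ vanishing outside $T$ such that
\begin{equation}\label{eq:flow}
 h(\delta_A^+(v))-h(\delta_A^-(v))=d(v)-\tau(v)\qquad\text{for all }v\in V.
\end{equation}
\end{theorem}

\begin{proof}
Given any $T\subseteq V$, join a new source to every $v\in V$ with capacity $d(v)$,
join every $t\in T$ to a new sink with infinite capacity, and allow each $e\in A$
to carry up to $c_e$ in either direction. The finite source-sink cuts correspond
to the sets $S\subseteq V\setminus T$, and have capacity
$d(V\setminus S)+\cut(S)$. So $T$ meets every heavy set if and only if there is a
flow of value $d(V)$. Such a flow gives~\eqref{eq:flow}, with $h_e$ the net flow
along $e$ and $\tau(t)$ the flow from $t$ to the sink. Starting from $T=V$ and
testing the vertices for deletion one at a time, we find an inclusion-minimal $T$
that meets every heavy set. It remains to bound $|T|$, and we may assume
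$|T|\ge2$.

By minimality, each $t\in T$ has a heavy set $S_t$ with $S_t\cap T=\{t\}$. Define
\[
 I(v)=\{t\in T:v\in S_t\},\qquad
 P_t=\{v:I(v)=\{t\}\},\qquad
 L_j=\{v:|I(v)|\ge j\}.
\]
The sets $P_t$ partition $L_1\setminus L_2$, and $t\in P_t$. We claim
that\footnote{For three sets this is a classical inequality for cuts;
see~\cite[Problem~6.48]{Lov93}.}
\begin{equation}\label{eq:cuts}
 \sum_{t\in T}\cut(P_t)+\sum_{j\ge3}\cut(L_j)\le\sum_{t\in T}\cut(S_t).
\end{equation}
Consider an edge with ends $u,v$, named so that $a=|I(u)|\le|I(v)|=b$. The right
side counts it $|I(u)\triangle I(v)|\ge b-a$ times.
\begin{itemize}
\item If $a=b$, the edge crosses no $L_j$. It crosses some $P_t$ only if $a=b=1$
and $I(u)\ne I(v)$, and then each side counts it twice.
\item If $a<b$, the edge crosses $L_j$ for exactly $b-a$ indices, namely
$a<j\le b$. If $v$ lies in some $P_t$, then $j=1$ is one of these indices. If $u$
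lies in some $P_t$, then $j=2$ is one of them. The left side omits $L_1$ and $L_2$,
so it counts the edge at most $b-a$ times.
\end{itemize}
This proves~\eqref{eq:cuts}. Each $S_t$ is heavy, whereas for $j\ge3$ the set $L_j$
avoids $T$ and so is not heavy. Hence
\[
 \sum_{t\in T}\cut(S_t)\le\sum_{t\in T}d(S_t)=\sum_{j\ge1}d(L_j)
 \le d(L_1)+d(L_2)+\sum_{j\ge3}\cut(L_j).
\]
Together with~\eqref{eq:cuts}, this gives $\sum_t\cut(P_t)\le d(L_1)+d(L_2)$. Also
$\sum_t d(P_t)=d(L_1)-d(L_2)$. Since $|T|\ge2$, every $P_t$ is a nonempty proper
subset of $V$, and therefore
\[
 |T|\le\sum_{t\in T}\bigl(\cut(P_t)+d(P_t)\bigr)\le2d(L_1)\le2d(V).\qedhere
\]
\end{proof}

\section{Reduction to Node-Weighted ATSP}\label{sec:reduction}

An \emph{expansion} of $G$ is a digraph $G'=(V',E',w')$ with a surjection
$\pi:V'\to V$, such that every edge $(p,q)\in E'$ is either a copy of an edge
$(\pi(p),\pi(q))$ of $G$, or is \emph{internal}, meaning that $\pi(p)=\pi(q)$. For
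$y\in\bR^{E'}$, let $\pi(y)\in\bR^E$ assign to each edge the sum of $y$ over its
copies. This operation contracts each set $\pi^{-1}(v)$ to a single vertex, so it
takes circulations to circulations and tours to tours.

\begin{theorem}\label{thm:reduction}
Given a digraph $G$ with two edge weights, we can construct in polynomial time a
strongly connected node-weighted expansion $G'$ such that
\begin{itemize}
\item[(a)] $w(\pi(y))\le w'(y)$ for every circulation $y$ in $G'$, and
\item[(b)] $\OPT(G')\le10\OPT(G)$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} follows at once: apply Theorem~\ref{thm:sve} to $G'$, with
$\eps/10$ in place of $\eps$, and return the image of the tour under $\pi$.

We turn to the proof of Theorem~\ref{thm:reduction}. Fix an optimal solution $x$ of
$\LP(G)$, and write $\OPT=w(x)$. If $x(E_1)=0$ or $w_1\le2w_0$, then all edges in
the support of $x$ have weight between $w_0$ and $2w_0$. In that case let $G'$ be
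this support, with all node weights equal to $2w_0$. Then (a) is clear, and $x$
itself shows that $\OPT(G')\le2\OPT$. So from now on we assume
\[
 x(E_1)>0\qquad\text{and}\qquad w_1>2w_0 .
\]
The next lemma uses the same rerouting as~\cite[Lemma~3.3]{STV18}.

\begin{lemma}\label{lem:w1}
We have $w_1\le\OPT$.
\end{lemma}

\begin{proof}
Suppose that $w_1>\OPT$. Then $x(E_1)<1$, so a cheap edge leaves every nonempty
proper subset of $V$, and $(V,E_0)$ is strongly connected. Take $e=(u,v)\in E_1$
with $x_e>0$, and a $u$-$v$-path of cheap edges. The path has weight at most
$nw_0\le w_0x(E)\le\OPT<w_1$, and it crosses every cut that $e$ crosses. Moving the
flow $x_e$ onto this path gives a better solution of $\LP(G)$, a contradiction.
\end{proof}

\subsection{Finding terminals and constructing the split graph}

\paragraph{Finding the terminals.}
We apply Theorem~\ref{thm:flow} to the cheap edges $A=E_0$, with
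\[
 c_e=x_e/2\qquad\text{and}\qquad d(v)=x(\delta_{E_1}(v)).
\]
Every expensive edge in $\delta(S)$ has an end in $S$, so
\begin{equation}\label{eq:conn}
 2\cut(S)+d(S)\ge x(\delta(S))\ge2\qquad\text{for all }\emptyset\ne S\subsetneq V.
\end{equation}
In particular, the hypothesis of the theorem holds. Let $T$, $h$ and $\tau$ be as
in its conclusion, and call the vertices of $T$ \emph{terminals}. Since
$d(V)=2x(E_1)>0$, the set $V$ is heavy, and so $T\ne\emptyset$. By
Lemma~\ref{lem:w1},
\begin{equation}\label{eq:T}
 w_1|T|\le\max\{w_1,\,4w_1x(E_1)\}\le4\OPT .
\end{equation}

\paragraph{Construction of the split graph.}
The following graph is a variant of the one in~\cite{STV18}.

\begin{definition}
The \emph{split graph} $G'$ has two vertices $v^0,v^1$ of weight $w_0$ for each
$v\in V$, and a further vertex $t^*$ of weight $w_1-2w_0$ for each $t\in T$. The
map $\pi$ drops the superscript. The edges, each with the weight of its tail, are:
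\begin{itemize}\itemsep0mm
\item two copies $(u^0,v^0)$ and $(u^1,v^1)$ of each cheap edge $(u,v)$;
\item one copy $(u^0,v^1)$ of each expensive edge $(u,v)$;
\item the internal \emph{triangle} $(t^0,t^1),(t^1,t^*),(t^*,t^0)$ of each
terminal $t$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:weight}
Every circulation $y$ in $G'$ satisfies
$w'(y)=w(\pi(y))+w_1\sum_{t\in T}y(t^0,t^1)$.
\end{lemma}

\begin{proof}
The set $\{v^1:v\in V\}$ is entered exactly by the copies of expensive edges and
the edges $(t^0,t^1)$. Let $m$ be the total flow on these edges. The set is left
only by the edges $(t^1,t^*)$, so these also carry $m$ in total, and hence so do
the edges $(t^*,t^0)$. The three groups together contribute
$m(w_0+w_0+(w_1-2w_0))=mw_1$ to $w'(y)$. All other edges are copies of cheap edges
and have weight $w_0$.
\end{proof}

This proves part (a) of Theorem~\ref{thm:reduction}.

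\subsection{A Held-Karp solution in the split graph}

Define a vector $z$ on the edges of $G'$ by
\begin{align*}
 z(u^0,v^0)&=x_e-h_e, & z(u^1,v^1)&=x_e+h_e && \text{for } e=(u,v)\in E_0,\\
 z(u^0,v^1)&=2x_e & & && \text{for } e=(u,v)\in E_1,\\
 z(t^0,t^1)&=0, & z(t^1,t^*)&=z(t^*,t^0)=\tau(t) && \text{for } t\in T.
\end{align*}
Then $\pi(z)=2x$. Since $|h_e|\le c_e=x_e/2$, both copies of a cheap edge $e$ have
$z$-value at least $c_e$. Let $x'$ be obtained from $3z$ by adding one unit of flow
around each triangle. The next two lemmas show that $x'$ is a feasible solution of
$\LP(G')$ of weight at most $10\OPT$. Hence $G'$ is strongly connected and (b)
holds, which completes the proof of Theorem~\ref{thm:reduction}.

\begin{lemma}\label{lem:cost}
The vector $x'$ is a circulation, and $w'(x')\le10\OPT$.
\end{lemma}

\begin{lemma}\label{lem:cross}
For every $\emptyset\ne U\subsetneq V'$ we have $x'(\delta(U))\ge2$.
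\end{lemma}

\subsubsection{Bounding the cost -- proof of Lemma~\ref{lem:cost}}

We check that $z$ is a circulation. Fix $v\in V$ and put
$\beta^\pm=x(\delta^\pm_{E_1}(v))$, so that $d(v)=\beta^++\beta^-$. As $x$ is a
circulation, its net outflow from $v$ on cheap edges is $\beta^--\beta^+$. Using
\eqref{eq:flow}, the net outflow of $z$ from $v^1$ is
\[
 \underbrace{(\beta^--\beta^+)+(d(v)-\tau(v))}_{\text{cheap edges}}
 \;-\underbrace{2\beta^-}_{\text{expensive edges}}
 +\underbrace{\tau(v)}_{\text{triangle}}=\;0 .
\]
Flow is clearly conserved at each $t^*$. Since $\pi(z)=2x$, the net outflow from
the whole set $\pi^{-1}(v)$ is zero, so flow is conserved at $v^0$ too. Thus $z$ and
$x'$ are circulations. We have $\pi(x')=6x$ and $x'(t^0,t^1)=1$ for all $t\in T$, so
Lemma~\ref{lem:weight} and~\eqref{eq:T} give
\[
 w'(x')=6\OPT+w_1|T|\le10\OPT . \tag*{$\square$}
\]

\subsubsection{Crossing the cuts -- proof of Lemma~\ref{lem:cross}}

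If $U$ separates the vertices of a triangle, then two edges of that triangle lie in
$\delta(U)$, and each has $x'$-value at least $1$. So assume that every triangle
lies inside $U$ or outside $U$. Let
\[
 D=\{v\in V:\text{exactly one of }v^0,v^1\text{ lies in }U\}.
\]
Then $D\cap T=\emptyset$. If $D=\emptyset$, then $U=\pi^{-1}(S)$ for some
$\emptyset\ne S\subsetneq V$, and $x'(\delta(U))=6x(\delta(S))\ge2$.

Otherwise $D$ is nonempty, and $D\ne V$ because $T\ne\emptyset$. As $D$ avoids $T$,
it is not heavy, that is, $d(D)\le\cut(D)$. By~\eqref{eq:conn} we get
$3\cut(D)\ge2$. Now let $e=(u,v)$ be a cheap edge in $\delta(D)$. An odd number of
the four vertices $u^0,v^0,u^1,v^1$ lie in $U$, so one of the two copies of $e$ lies
in $\delta(U)$. This copy has $x'$-value at least $3c_e$. Summing over $e$, we
obtain $x'(\delta(U))\ge3\cut(D)\ge2$. \hfill$\square$

\subsection{Solving Local-Connectivity ATSP}

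We finish by recovering the intermediate result of~\cite{STV18}; this is not needed
for Theorem~\ref{thm:main}. An \emph{$\alpha$-light algorithm} for Local-Connectivity
ATSP first computes a function $\lb:V\to\bR_+$ with $\lb(V)\le\OPT(G)$. Given any
partition $V_1,\dots,V_k$ of $V$ with $k\ge2$, it then finds an integral circulation
$y$ such that $y(\delta^+(V_i))\ge1$ for all $i$, and such that the weight of $y$
inside each connected component $K$ of its support is at most $\alpha\lb(K)$.
Svensson~\cite[Theorem~4.1]{Sve15} gives a polynomial-time $3$-light algorithm for
node-weighted digraphs, for partitions whose classes induce strongly connected
subgraphs.

\begin{corollary}\label{cor:light}
Local-Connectivity ATSP has a polynomial-time $30$-light algorithm on digraphs with
two edge weights.
\end{corollary}

\begin{proof}
Take $G'$ from Theorem~\ref{thm:reduction}, let $\lb'$ be the function computed by
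Svensson's algorithm on $G'$, and set $\lb(v)=\lb'(\pi^{-1}(v))/10$. By (b),
$\lb(V)\le\OPT(G)$. Given a partition, divide each $\pi^{-1}(V_i)$ into the strongly
connected components of the subgraph that it induces, and let $y$ be the output of
Svensson's algorithm on the resulting partition of $V'$. As observed
in~\cite{STV18}, an edge leaving a sink component of $\pi^{-1}(V_i)$ must leave
$\pi^{-1}(V_i)$. Hence $\pi(y)(\delta^+(V_i))\ge1$. If $K$ is a component of the
support of $\pi(y)$, then $\pi^{-1}(K)$ is a union of components of the support of
$y$. Applying (a) to the restriction of $y$ to this set, the weight of $\pi(y)$
inside $K$ is at most $3\lb'(\pi^{-1}(K))=30\lb(K)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGMOS17}
A.~Asadpour, M.~X. Goemans, A.~M\k{a}dry, S.~Oveis Gharan, and A.~Saberi.
An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling
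salesman problem. \emph{Operations Research}, 65(4):1043--1061, 2017.

\bibitem{FGM82}
A.~M. Frieze, G.~Galbiati, and F.~Maffioli.
On the worst-case performance of some algorithms for the asymmetric traveling
salesman problem. \emph{Networks}, 12(1):23--39, 1982.

\bibitem{HY26}
M.~Hajiaghayi and C.~Yun.
A common improved bound for asymmetric TSP and path TSP. arXiv:2611.18498, 2026.

\bibitem{Lov93}
L.~Lov\'asz. \emph{Combinatorial Problems and Exercises}. Second edition,
North-Holland, 1993.

\bibitem{OAI26}
OpenAI. A polynomial-time construction of strong thin trees. Preprint,
\url{github.com/openai/math}, September 2026.

\bibitem{Sve15}
O.~Svensson. Approximating ATSP by relaxing connectivity.
In \emph{Proceedings of FOCS}, 2015. Theorem numbers refer to arXiv:1502.02051.

\bibitem{STV18}
O.~Svensson, J.~Tarnawski, and L.~A. V\'egh.
Constant factor approximation for ATSP with two edge weights.
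\emph{Mathematical Programming}, 172:371--397, 2018. Theorem numbers refer to
arXiv:1511.07038.

\bibitem{STV20}
O.~Svensson, J.~Tarnawski, and L.~A. V\'egh.
A constant-factor approximation algorithm for the asymmetric traveling salesman
problem. \emph{Journal of the ACM}, 67(6), Article~37, 2020.

\bibitem{TV22}
V.~Traub and J.~Vygen.
An improved approximation algorithm for the asymmetric traveling salesman problem.
\emph{SIAM Journal on Computing}, 51(1):139--173, 2022.

\bibitem{TV25}
V.~Traub and J.~Vygen.
\emph{Approximation Algorithms for Traveling Salesman Problems}.
Cambridge University Press, 2025.

\bibitem{Vyg26}
J.~Vygen. Better approximation guarantee for Asymmetric TSP.
arXiv:2603.14334, 2026.

\end{thebibliography}

\end{document}
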